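\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\db}{\bar\partial}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Gr}{\mathsf{G}}

\title[Finite dimensional DGAs of solvmanifolds]
{Fourier modes and finite dimensional DGAs of solvmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasuya showed that the differential Gerstenhaber algebra of a solvmanifold which is of splitting type or complex parallelizable contains an explicit finite dimensional subalgebra with the same cohomology.
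We give a short direct proof.
It uses no spectral sequence, no auxiliary line bundles and no earlier computation of Dolbeault cohomology.
In the splitting case it also removes the hypothesis that trivializes the canonical bundle.
\end{abstract}
\maketitle

\section{Introduction}

Let $M=\Gamma\backslash G$ be a compact quotient of a simply connected Lie group with a left-invariant complex structure.
When $G$ is a complex nilpotent group, Sakane \cite{Sak} proved that left-invariant forms compute the Dolbeault cohomology of $M$.
Other nilpotent cases were treated in \cite{CF,CFGU}, and the recent preprint \cite{HST} treats all nilpotent $G$.
Whenever this comparison holds on a nilmanifold, small deformations of the complex structure stay left-invariant \cite{Ro}.
For solvable $G$ both statements can fail, as the Nakamura manifold shows \cite{Na,Ha}.

Generalized deformations and holomorphic Poisson cohomology of $M$ are governed by the differential Gerstenhaber algebra (DGA)
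\[
dG^{\ast}(M)=\bigoplus_{p,q}A^{0,q}(M,\textstyle\bigwedge^{p}T_{1,0}M).
\]
The main theorem of Kasuya's paper \cite[Theorems 6.5 and 7.2]{Kas} gives an explicit finite dimensional sub-DGA $C^{\ast}_{\Gamma}\subset dG^{\ast}(M)$ with the same cohomology, for two classes of manifolds:
\begin{itemize}
\item solvmanifolds of splitting type (Theorem \ref{split} below);
\item complex parallelizable solvmanifolds (Theorem \ref{par} below).
\end{itemize}
Its proof is a reduction to the Dolbeault computations of \cite{Kd} and \cite{KDD}.
These apply Borel's spectral sequence to the direct sum of the Dolbeault complexes of infinitely many flat line bundles, and use a vanishing theorem for such bundles on tori.
The parallelizable case also needs Mostow's fibration and Sakane's theorem.
The extension in \cite{CFK} likewise works with flat bundles and Mostow's fibration, and takes the result for the fiber as input.

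The purpose of this paper is to prove the theorem without these tools.
We expand the coefficients of an element of $dG^{\ast}(M)$ in the characters of a torus quotient of $M$.
On the span of the Fourier modes, $C^{\ast}_{\Gamma}$ is the generalized kernel of one Lie derivative.
It is therefore a sub-DGA, and by Cartan's formula it carries all the cohomology of that span (Lemma \ref{cartan}).
It remains to see that no harmonic element is orthogonal to all the modes (Lemma \ref{hodge}).
In the splitting case this takes one cut-off function, and in the parallelizable case one integration by parts and a rescaling of the metric.
From analysis we use only the Hodge theorem, Rellich's lemma and Fourier series.
Sakane's theorem comes out as a special case.
We also recover the descriptions of deformations and of Poisson cohomology in \cite{Kas} (Corollaries \ref{cor1} and \ref{cor2}).

Several ideas are borrowed.
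The weight argument in Lemma \ref{cartan} is an infinitesimal form of one used for Lie algebra complexes in \cite[Section 5]{KDD}.
The passage from forms to polyvectors on a nilmanifold is as in \cite{Kas}, and the cut-off argument is a form of the usual \v{C}ech staircase.
The rescaled metrics are those familiar from Gromov's almost flat manifolds \cite{Gr}.
For the de Rham Laplacian, Lott \cite{Lo} showed that in such a collapse the bounded part of the spectrum comes from fiberwise invariant forms.
The estimate we need is much simpler than his, because holomorphic and anti-holomorphic vector fields commute.

\section{Notation and Conventions}

$\bullet$ Lattices are cocompact and act on the left, so left-invariant tensors descend to $M=\Gamma\backslash G$. (This manifold is written $G/\Gamma$ in \cite{Kas}.)

$\bullet$ The DGA operations are $\wedge$, the Schouten bracket $[\,\bullet\,]$ and $\db$. We put $\Lambda=\bigwedge(\g_{1,0}\oplus\g_{0,1}^{\ast})$, so that $dG^{\ast}(M)=C^{\infty}(M)\otimes\Lambda$.

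$\bullet$ A basis of $\g_{1,0}$ determines a basis of $\Lambda$ consisting of \emph{monomials}, and a left-invariant Hermitian metric in which these are orthonormal. For a multi-index $I$, the symbols $\alpha_{I}$, $X_{I}$, $\bar x_{I}$ denote the products over $i\in I$.

$\bullet$ A group with a lattice is unimodular. Hence $M$ has a probability measure invariant under right translations, and we use it for all $L^{2}$ norms. The formal adjoint of $Z\in\g_{1,0}$ is $-\bar Z$.

$\bullet$ Given a metric, $\HH=\ker\db\cap\ker\db^{\ast}$ is the harmonic space, $H$ the projection onto it, and $\Gr$ the Green operator. By the Hodge theorem, $\HH$ is finite dimensional and represents the cohomology, $\Gr$ is continuous in the $C^{\infty}$ topology, and $h=\db^{\ast}\Gr$ satisfies $\db h+h\db=1-H$.

\section{DGAs of Fourier modes}\label{modes}

Let $X$ be a holomorphic vector field on $M$.
The real fields $X+\bar X$ and $\sqrt{-1}(X-\bar X)$ have biholomorphic flows, and $\bar X$ is a linear combination of them.
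So the Lie derivative $\LL_{\bar X}$ acts on $dG^{\ast}(M)$ as a derivation of both $\wedge$ and $[\,\bullet\,]$.
It satisfies Cartan's formula
\begin{equation}\label{eq:cartan}
\LL_{\bar X}=\db\, i_{\bar X}+i_{\bar X}\db .
\end{equation}
Indeed, both sides are derivations of $\wedge$, and in holomorphic coordinates $w_{j}$ they agree on functions, on $d\bar w_{j}$ and on $\partial/\partial w_{j}$.

Both classes of solvmanifolds will satisfy the following assumption.

\begin{Assumption}\label{common}
$G$ has a left-invariant complex structure and a lattice $\Gamma$, and we are given:
\begin{enumerate}
\item a closed connected normal subgroup $N$, with $G/N$ abelian, whose Lie algebra $\n$ is stable under the complex structure;
\item a subspace $\cc\subset\g_{1,0}$ of holomorphic vector fields with $\g_{1,0}=\cc+\n_{1,0}$;
\item a basis of $\g_{1,0}$ and, for each of its monomials $e$, a smooth character $\rho_{e}\colon G/N\to\C^{\ast}$, such that for every $X\in\cc$ the semi-simple part of $\LL_{\bar X}\vert_{\Lambda}$ multiplies $e$ by the constant $\bar X\rho_{e}/\rho_{e}$.
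\end{enumerate}
\end{Assumption}

The quotient $T=G/\overline{\Gamma N}$ is a compact torus.
Its dual group $\widehat T$ is countable and consists of the unitary characters of $G$ which are trivial on $\Gamma$ and on $N$.
We regard these as functions on $M$ and define
\[
F=\bigoplus_{\chi\in\widehat T}\chi\Lambda,\qquad
C^{\ast}_{\Gamma}=\bigl\langle\, \chi e \bigm| \chi\in\widehat T,\ \chi\rho_{e}\text{ is holomorphic}\,\bigr\rangle ,
\]
where the sum is algebraic.
A holomorphic unitary character is trivial.
Hence each $e$ occurs with at most one $\chi$, and $C^{\ast}_{\Gamma}$ is finite dimensional.
Let $E\subset dG^{\ast}(M)$ be the space of elements whose coefficients are orthogonal to all $\chi\in\widehat T$.
It is the orthogonal complement of $F$ for every left-invariant metric.

An element lies in $\chi\Lambda$ exactly when its lift to $G$ is multiplied by $\chi(g)$ under pull-back by each left translation $g$.
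Left translations respect the DGA structure, so $F$ is a sub-DGA.
For the same reason $\chi\Lambda$ is stable under $\db$, under $i_{\bar X}$ for $X\in\cc$, and under $\db^{\ast}$ for every left-invariant metric.

\begin{lemma}\label{cartan}
$C^{\ast}_{\Gamma}$ is a sub-DGA of $F$, and the inclusion $C^{\ast}_{\Gamma}\subset F$ induces a cohomology isomorphism.
For the metric defined by the given basis, $C^{\ast}_{\Gamma}$ is stable under $\db^{\ast}$.
\end{lemma}

\begin{proof}
For $X\in\cc$, the semi-simple part of $\LL_{\bar X}$ on $\chi\Lambda$ multiplies $\chi e$ by $\bar X(\chi\rho_{e})/(\chi\rho_{e})$.
This number is an anti-linear function of $X$.
Since $\chi\rho_{e}$ is trivial on $N$ and $\g_{1,0}=\cc+\n_{1,0}$, the function is identically zero exactly when $\chi\rho_{e}$ is holomorphic.
There are countably many such functions, so we can fix $X$ at which none of the non-zero ones vanishes.

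Then $C^{\ast}_{\Gamma}$ is the generalized kernel of $\LL_{\bar X}$ on $F$.
By the Leibniz rule it is closed under $\wedge$ and $[\,\bullet\,]$.
The remaining elements $\chi e$ span the sum $C'$ of the other generalized eigenspaces, on which $\LL_{\bar X}$ is bijective.
By \eqref{eq:cartan}, $\LL_{\bar X}$ commutes with $\db$, so $F=C^{\ast}_{\Gamma}\oplus C'$ as complexes.
Again by \eqref{eq:cartan}, $\LL_{\bar X}$ induces zero on $H^{\ast}(F)$.
It is also bijective on the summand $H^{\ast}(C')$, so $H^{\ast}(C')=0$.

Finally, the $\chi e$ are orthonormal.
Thus $C^{\ast}_{\Gamma}$ is the orthogonal complement in $F$ of the $\db$-stable space $C'$, and so it is $\db^{\ast}$-stable.
\end{proof}

\begin{lemma}\label{hodge}
Fix any left-invariant Hermitian metric.
The inclusion $C^{\ast}_{\Gamma}\subset dG^{\ast}(M)$ induces a cohomology isomorphism if and only if $\HH\cap E=0$.
\end{lemma}

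\begin{proof}
The finite dimensional space $\chi\Lambda$ is stable under $\db$ and $\db^{\ast}$.
So its cohomology is $\HH\cap\chi\Lambda$, and the orthogonal projection onto it preserves $\HH$.
The spaces $\HH\cap\chi\Lambda$ are mutually orthogonal, so only finitely many are non-zero.
Therefore
\[
\HH=\Bigl(\bigoplus_{\chi}\HH\cap\chi\Lambda\Bigr)\oplus(\HH\cap E).
\]
The first summand is $H^{\ast}(F)$, which equals $H^{\ast}(C^{\ast}_{\Gamma})$ by Lemma \ref{cartan}.
\end{proof}

\section{Generalized deformations and holomorphic Poisson cohomology}

This section records the applications and is not used in the proofs of Theorems \ref{split} and \ref{par}.
Take a basis $\eta_{1},\dots,\eta_{k}$ of the harmonic elements of degree $2$, and define $\epsilon(t)=\sum_{r\ge1}\epsilon_{r}(t)$ by
\[
\epsilon_{1}=\sum t_{i}\eta_{i},\qquad
\epsilon_{r}=-\frac12\sum_{s=1}^{r-1}\db^{\ast}\Gr[\epsilon_{s}\bullet\epsilon_{r-s}].
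\]
Gualtieri \cite[Section 5]{Gua} proved that this series converges for small $t$.
He also proved that every sufficiently small generalized deformation of $M$ is equivalent to the graph of $\epsilon(t)$ over $T_{0,1}M\oplus T^{\ast}_{1,0}M$, for some $t$ in the generalized Kuranishi space $\{t\mid H[\epsilon(t)\bullet\epsilon(t)]=0\}$.
For a holomorphic Poisson bi-vector field $\mu$, the holomorphic Poisson cohomology $H^{\ast}(M,\mu)$ is the cohomology of $(dG^{\ast}(M),\db+[\mu\bullet\ ])$; see \cite{LSX}.

\begin{proposition}\label{appl}
Under Assumption \ref{common}, suppose that $C^{\ast}_{\Gamma}\subset dG^{\ast}(M)$ induces a cohomology isomorphism, and use the metric of the given basis.
\begin{enumerate}
\item We have $\epsilon(t)\in C^{2}_{\Gamma}$. In particular, if $C^{2}_{\Gamma}\subset\Lambda$, then every sufficiently small generalized deformation is equivalent to a left-invariant one.
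\item Every holomorphic Poisson bi-vector field $\mu$ lies in $C^{2}_{\Gamma}$, and $H^{\ast}(M,\mu)$ is the cohomology of $(C^{\ast}_{\Gamma},\db+[\mu\bullet\ ])$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{cartan}, $C^{\ast}_{\Gamma}$ is stable under the Laplacian, hence under $\Gr$.
Its cohomology is $\HH\cap C^{\ast}_{\Gamma}$, so $\HH\subset C^{\ast}_{\Gamma}$.
Induction on $r$ now gives (1).
A holomorphic bi-vector field is harmonic, so $\mu\in C^{2}_{\Gamma}$.
The quotient $dG^{\ast}(M)/C^{\ast}_{\Gamma}$ is a bounded double complex which is exact for $\db$.
Its total complex is therefore exact, which gives (2).
\end{proof}

\section{DGAs of solvmanifolds of splitting type}

\begin{Assumption}\label{Ass}
$G=\C^{n}\ltimes_{\phi}N$ carries the product complex structure, where:
\begin{enumerate}
\item $N$ is a simply connected nilpotent Lie group with a left-invariant complex structure, of complex dimension $m$;
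\item $\C^{n}$ acts on $N$ by holomorphic automorphisms $\phi(z)$, and the induced action on $\n$ is semi-simple;
\item $\Gamma=\Gamma'\ltimes_{\phi}\Gamma''$, with lattices $\Gamma'\subset\C^{n}$ and $\Gamma''\subset N$;
\item left-invariant forms compute the Dolbeault cohomology of $S=\Gamma''\backslash N$.
\end{enumerate}
\end{Assumption}

This is \cite[Assumption 6.1]{Kas}.
By \cite{HST} condition (4) always holds, but we keep it as a hypothesis and do not use that result.

The product on $G$ is $(z,p)(z',p')=(z+z',\,p\cdot\phi(z)p')$.
Choose a basis $Y_{1},\dots,Y_{m}$ of $\n_{1,0}$ in which $\phi(z)={\rm diag}(\alpha_{1}(z),\dots,\alpha_{m}(z))$, and let $y_{1},\dots,y_{m}$ be the dual basis.
Put $X_{i}=\partial/\partial z_{i}$ and $x_{i}=dz_{i}$.
Then the fields $X_{i}$ and $\alpha_{j}Y_{j}$ on $\C^{n}\times N$ form a basis of $\g_{1,0}$.

A character of $\C^{n}$ has the form $\exp(\ell'+\ell'')$, with $\ell'$ linear and $\ell''$ anti-linear.
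It becomes holomorphic after division by exactly one unitary character, namely $\exp(\ell''-\overline{\ell''})$.
Let $\beta_{j}$ and $\gamma_{j}$ be the unitary characters attached in this way to $\alpha_{j}$ and $\bar\alpha_{j}$.

\begin{theorem}\label{split}
Under Assumption \ref{Ass}, the space
\[
C^{\ast}_{\Gamma}=\bigl\langle\, X_{I}\wedge\alpha_{J}\beta_{J}^{-1}Y_{J}\wedge\bar x_{K}\wedge\bar\alpha_{L}^{-1}\gamma_{L}\bar y_{L}\bigm| (\beta_{J}^{-1}\gamma_{L})\vert_{\Gamma}=1\,\bigr\rangle
\]
is a sub-DGA of $dG^{\ast}(M)$, and the inclusion induces a cohomology isomorphism.
\end{theorem}

\begin{proof}
Assumption \ref{common} holds with $\cc=\langle X_{1},\dots,X_{n}\rangle$ and
\[
e=X_{I}\wedge\alpha_{J}Y_{J}\wedge\bar x_{K}\wedge\bar\alpha_{L}^{-1}\bar y_{L},\qquad \rho_{e}=\alpha_{J}\bar\alpha_{L}^{-1},
\]
because $\LL_{\bar X_{i}}$ differentiates only the scalar factor $\rho_{e}$.
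The unitary character $\chi$ making $\chi\rho_{e}$ holomorphic is $\beta_{J}^{-1}\gamma_{L}$.
So $C^{\ast}_{\Gamma}$ is the sub-DGA of Section \ref{modes}.
An exact harmonic element is zero, so by Lemma \ref{hodge} it suffices to show that every closed element of $E$ is exact.

\emph{A homotopy on the fiber.}
The form $y=y_{1}\wedge\dots\wedge y_{m}$ on $S$ is holomorphic (compare \cite{Sal,CG}).
Indeed, for $\bar Y\in\n_{0,1}$ we have $i_{\bar Y}dy=\LL_{\bar Y}y=-\tau y$, where $\tau$ is the trace of ${\rm ad}_{\bar Y}$ on $(\n\otimes\C)/\n_{0,1}$, and $\tau=0$ by nilpotency.
Contraction with $y$ identifies the holomorphic bundles $\bigwedge^{p}T_{1,0}S$ and $\bigwedge^{m-p}T^{\ast}_{1,0}S$ and respects left-invariance.
By (4), the left-invariant elements therefore compute the cohomology of $dG^{\ast}(S)$.

Fix a left-invariant metric on $N$.
The left-invariant elements are stable under $\db$ and $\db^{\ast}$, so they include all harmonic elements.
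Their orthogonal complement $E_{S}$ consists of the elements whose coefficients have mean zero.
It is preserved by $\db$ and by $h=\db^{\ast}\Gr$, and $\db h+h\db=1$ on $E_{S}$.

\emph{A homotopy on a covering.}
We have $M=\Gamma'\backslash(\C^{n}\times S)$, where $\sigma\in\Gamma'$ acts by $(z,p)\mapsto(z+\sigma,\phi(\sigma)p)$, and $T=\C^{n}/\Gamma'$.
Let $\widetilde E\subset dG^{\ast}(\C^{n}\times S)$ consist of the sums $\sum_{\xi}\xi\wedge\omega_{\xi}(z)$, where $\xi$ runs over the products $X_{I}\wedge\bar x_{K}$ and each $\omega_{\xi}\colon\C^{n}\to E_{S}$ is smooth.
The group $\Gamma'$ preserves $\widetilde E$, since $\phi(\sigma)$ preserves the measure of $S$ and acts linearly on left-invariant elements.
A function on $M$ is orthogonal to $\widehat T$ exactly when its mean over every fiber of $M\to T$ is zero.
Hence $E$ is the $\Gamma'$-invariant part of $\widetilde E$.

Extend $h$ to $\widetilde E$ by $h(\xi\wedge\omega_{\xi})=(-1)^{\deg\xi}\xi\wedge h\omega_{\xi}$.
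Since $h$ is continuous and independent of $z$, it preserves smoothness and anticommutes with $\sum\bar x_{i}\wedge\partial/\partial\bar z_{i}$.
Thus $\db h+h\db=1$ on $\widetilde E$.

\emph{Descent.}
Choose $u\in C^{\infty}_{c}(\C^{n})$ with $\sum_{\sigma\in\Gamma'}\sigma^{\ast}u=1$.
For a closed $\omega\in E$, the locally finite sum $\eta=\sum_{\sigma}\sigma^{\ast}(u\,h\omega)$ lies in $E$.
Since $\db h\omega=\omega$, we have
\[
\omega-\db\eta=-\sum_{\sigma}\sigma^{\ast}(\db u\wedge h\omega).
\]
Neither $h$ nor $\sigma^{\ast}$ changes the number of factors $\bar x_{i}$ in a term, and $\db u$ adds one.
So if every term of $\omega$ has at least $k$ such factors, then every term of the closed element $\omega-\db\eta\in E$ has at least $k+1$.
After $n+1$ repetitions we reach zero.
Hence $\omega$ is exact.
\end{proof}

\begin{corollary}\label{cor1}
The conclusions of Proposition \ref{appl} hold under Assumption \ref{Ass}.
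\end{corollary}

In \cite{Kas} it is assumed in addition that $\alpha_{1}\cdots\alpha_{m}=1$, which trivializes the canonical bundle of $M$.
We needed only the canonical bundle of the fiber.

\begin{example}
Let $G=\C\ltimes_{\phi}\C$ with $\phi(z)w=e^{\pi\sqrt{-1}\,{\rm Re}\,z}w$, and let $\Gamma'=\Gamma''=\Z+\sqrt{-1}\Z$.
Then $M$ is a hyperelliptic surface and its canonical bundle is non-trivial.
Here $\beta_{1}=\alpha_{1}$ and $\gamma_{1}=\bar\alpha_{1}$.
So $C^{\ast}_{\Gamma}$ is generated by $\partial/\partial z$, $d\bar z$ and $\partial/\partial w\wedge d\bar w$, with zero differential and bracket.
\end{example}

\section{DGAs of complex parallelizable solvmanifolds}

Let $G$ be a simply connected complex solvable Lie group of dimension $n$ with a lattice $\Gamma$, and let $N$ be its nilradical.
We use the data of \cite[Section 7]{Kas}.
These are a simply connected complex nilpotent subgroup $C$ with $G=CN$ (see \cite{Dek}), and a basis $X_{1},\dots,X_{n}$ of $\g_{1,0}$ in which the semi-simple part of ${\rm Ad}_{c}$ is ${\rm diag}(\alpha_{1}(c),\dots,\alpha_{n}(c))$ for all $c\in C$.
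The $\alpha_{i}$ are the weights of the adjoint representation, so they are holomorphic characters of $G/N$.
Let $x_{1},\dots,x_{n}$ be the dual basis.

We first prove an estimate which is valid for any basis $Z_{1},\dots,Z_{n}$ of $\g_{1,0}$.
Write $[Z_{i},Z_{j}]=\sum_{k}c_{ij}^{k}Z_{k}$.

\begin{lemma}\label{bochner}
Let $\omega\ne0$ be harmonic for the metric defined by $Z_{1},\dots,Z_{n}$.
Then $\omega$ has a coefficient $f\neq0$ such that
\[
\Vert Z_{l}f\Vert=\Vert\bar Z_{l}f\Vert\le \kappa\max_{i,j,k}\vert c_{ij}^{k}\vert\cdot\Vert f\Vert\qquad(1\le l\le n),
\]
where $\kappa$ depends only on $n$.
\end{lemma}

\begin{proof}
Let $z_{1},\dots,z_{n}$ be the dual basis, let $\varepsilon_{i}$ be left multiplication by $\bar z_{i}$, and let $Z_{i}$ and $\bar Z_{i}$ act on coefficients.
Then $\db=Q+\delta$, where $Q=\sum\varepsilon_{i}\bar Z_{i}$ and $\delta$ is the derivation of $\Lambda$ given by
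\[
\delta Z_{k}=0,\qquad \delta\bar z_{k}=-\sum_{i<j}\overline{c_{ij}^{k}}\,\bar z_{i}\wedge\bar z_{j}.
\]
In particular $\sqrt2\,\Vert\delta\Vert\le\kappa\max\vert c_{ij}^{k}\vert$ for a constant $\kappa$ depending only on $n$.

Since $G$ is a complex group, $[Z_{i},\bar Z_{j}]=0$.
This gives $\Vert Z_{l}f\Vert=\Vert\bar Z_{l}f\Vert$ for every function $f$.
We have $Q^{\ast}=-\sum\varepsilon_{i}^{\ast}Z_{i}$, and $\varepsilon_{i}\varepsilon_{j}^{\ast}+\varepsilon_{j}^{\ast}\varepsilon_{i}$ is $1$ for $i=j$ and $0$ otherwise.
So the same commutation gives $QQ^{\ast}+Q^{\ast}Q=-\sum Z_{i}\bar Z_{i}$.
As $\omega$ is harmonic, $Q\omega=-\delta\omega$ and $Q^{\ast}\omega=-\delta^{\ast}\omega$.
Hence
\[
\sum_{i}\Vert\bar Z_{i}\omega\Vert^{2}=\Vert Q\omega\Vert^{2}+\Vert Q^{\ast}\omega\Vert^{2}\le2\Vert\delta\Vert^{2}\Vert\omega\Vert^{2}.
\]
Both ends are sums over the coefficients of $\omega$, so the inequality holds for some non-zero coefficient.
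\end{proof}

\begin{theorem}\label{par}
The space
\[
C^{\ast}_{\Gamma}=\textstyle\bigwedge\g_{1,0}\otimes\displaystyle\Bigl\langle\, \frac{\bar\alpha_{K}}{\alpha_{K}}\,\bar x_{K}\Bigm| \Bigl(\frac{\bar\alpha_{K}}{\alpha_{K}}\Bigr)\Big\vert_{\Gamma}=1\,\Bigr\rangle
\]
is a sub-DGA of $dG^{\ast}(M)$, and the inclusion induces a cohomology isomorphism.
\end{theorem}

\begin{proof}
Let $\cc\subset\g_{1,0}$ be the Lie algebra of $C$.
For $X\in\cc$, the operator $\LL_{\bar X}$ kills $\g_{1,0}$ and acts on $\g_{0,1}^{\ast}$ as minus the transpose of ${\rm ad}_{\bar X}$.
Its semi-simple part thus multiplies $\bar x_{i}$ by $-\bar X\bar\alpha_{i}/\bar\alpha_{i}$.
So Assumption \ref{common} holds with $e=X_{I}\wedge\bar x_{K}$ and $\rho_{e}=\bar\alpha_{K}^{-1}$.
The unitary character $\chi$ making $\chi\rho_{e}$ holomorphic is $\bar\alpha_{K}/\alpha_{K}$.
Hence $C^{\ast}_{\Gamma}$ is the sub-DGA of Section \ref{modes}.

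Suppose that the inclusion does not induce a cohomology isomorphism.
By Lemma \ref{hodge}, $E$ then contains a non-zero harmonic element for \emph{every} left-invariant metric.
We choose metrics which shrink $N$.
The ideals
\[
\g^{(0)}=\g_{1,0},\qquad \g^{(1)}=\n_{1,0},\qquad \g^{(r+1)}=[\n_{1,0},\g^{(r)}]\quad(r\ge1)
\]
decrease to zero and satisfy $[\g^{(r)},\g^{(s)}]\subset\g^{(r+s)}$.
Take a basis $Z_{1},\dots,Z_{n}$ and integers $w_{i}\ge0$ with $\g^{(r)}=\langle Z_{i}\mid w_{i}\ge r\rangle$.
Then $c_{ij}^{k}=0$ unless $w_{k}\ge w_{i}+w_{j}$.
So the structure constants $t^{w_{i}+w_{j}-w_{k}}c_{ij}^{k}$ of the basis $t^{w_{i}}Z_{i}$ are bounded for $t\ge1$.

Apply Lemma \ref{bochner} to these bases, and normalize.
We obtain smooth functions $f_{t}$, orthogonal to $\widehat T$, with
\[
\Vert f_{t}\Vert=1,\qquad \Vert Z_{i}f_{t}\Vert=\Vert\bar Z_{i}f_{t}\Vert\le \kappa' t^{-w_{i}},
\]
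where $\kappa'$ is independent of $t$.
These functions are bounded in the Sobolev space $W^{1,2}(M)$.
By Rellich's lemma they converge in $L^{2}$, along some sequence $t\to\infty$, to a function $f$ of norm $1$ which is orthogonal to $\widehat T$.

For $w_{i}\ge1$ we have $Z_{i}f=\bar Z_{i}f=0$ as distributions.
So $f$ is invariant under right translation by $N$.
Since $N$ is normal, the lift of $f$ to $G$ is invariant under left translation by $\Gamma N$, and hence by its closure.
Thus $f$ is an $L^{2}$ function on the torus $T$ whose Fourier coefficients all vanish.
This contradicts $\Vert f\Vert=1$.
\end{proof}

\begin{corollary}\label{cor2}
The conclusions of Proposition \ref{appl} hold for every complex parallelizable solvmanifold $\Gamma\backslash G$ as above.
\end{corollary}

\begin{remark}
If $G$ is nilpotent, then all $\alpha_{i}$ are trivial and $C^{\ast}_{\Gamma}=\Lambda$.
The part of Theorem \ref{par} of polyvector degree zero says that $\bigwedge\g_{0,1}^{\ast}$ computes $H^{0,\ast}_{\db}(M)$, which is Sakane's theorem \cite{Sak}.
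For general $G$ the same part is the computation of $H^{0,\ast}_{\db}(M)$ in \cite{KDD}.
\end{remark}

\end{document}
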